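\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bb}{\mathbf{b}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\E}{\mathbb{E}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the Efficiency of Proportional Allocation with\\
Subadditive Valuations: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christodoulou, Sgouritsa and Tang showed that, for subadditive valuations,
the proportional allocation mechanism has Price of Anarchy (PoA) exactly $2$
over coarse correlated and Bayesian equilibria, and that no simple or
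scale-free mechanism does better. We give a shorter, elementary proof. Both
upper bounds follow from one inequality about expected prices. For simple
mechanisms, we replace communication complexity by the observation that a
mechanism with finitely many actions misses some way of splitting a
resource. This gives the bound for exact equilibria and for action spaces of
any finite size. For scale-free mechanisms, we replace a mixed equilibrium
on many resources by a pure equilibrium on one. This last bound needs a
strict monotonicity condition, which the original proof uses implicitly and
which we show cannot be dropped.
\end{abstract}

\section{Introduction}

Kelly~\cite{Kel97} proposed a market rule for sharing divisible resources
such as the capacity of network links. Every agent places a bid on every
resource and pays her bids, and each resource is divided in proportion to
the bids placed on it. This is the \emph{proportional allocation mechanism}.
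Since agents bid strategically, the outcome need not maximize welfare, and
the worst loss at an equilibrium is measured by the Price of Anarchy (PoA).

Johari and Tsitsiklis~\cite{JT04} bounded the pure PoA by $4/3$ for concave
valuations. For coarse correlated and Bayesian equilibria, Syrgkanis and
Tardos~\cite{ST13} obtained $2+\sqrt3$ for lattice submodular valuations,
and Caragiannis and Voudouris~\cite{CV16} obtained $2$ for one resource and
concave valuations. The main result of Christodoulou, Sgouritsa and
Tang~\cite[Section~4]{CST15} settles the subadditive case for any number of
resources: the PoA is at most $2$ for both kinds of equilibria, and every
\emph{simple} or \emph{scale-free} mechanism has PoA at least $2$. We
reprove all three parts of this result. We know of no later proof, so we
compare with the original one.

For the upper bound, \cite{CST15} builds a separate price distribution for
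each agent and proves an inequality summed over the agents. The Bayesian
case then takes a second argument, in which each agent samples fictitious
valuations for her opponents. We keep their central step, which is to bid a
scaled independent copy of the prices, but use one price distribution for
everybody and apply the step to every bundle. The optimal bundles can then
be substituted directly. No valuations are resampled, and one argument
covers both kinds of equilibria (Theorem~\ref{thm:upper}).

The larger savings are in the lower bounds. For simple mechanisms,
\cite{CST15} gives a reduction from Nisan's communication lower
bound~\cite{Nis02} and then applies Roughgarden's theorem~\cite{Rou14},
which transfers such bounds to approximate equilibria. We need neither
result. We describe an instance on which \emph{every} outcome of the
mechanism is inefficient, so the bound also holds for exact equilibria, and
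for action spaces of any finite size (Theorem~\ref{thm:simple}).

For scale-free mechanisms, \cite{CST15} constructs two bid distributions from
the payment rules, fixes a tie-breaking rule, checks deviations on several
resources at once, and lets the number of resources grow. We use one
resource and two equal deterministic bids (Theorem~\ref{thm:scalefree}).
Both proofs use the fact that an agent who lowers her bid from a tie gets a
strictly smaller share. The definition in~\cite{CST15} omits this condition,
and Remark~\ref{rem:strict} shows that the bound for exact equilibria is
false without it.

\medskip
{\bf Related Work.}
Bidding an independent copy of the prices, and then using symmetry and
subadditivity, is an idea of Feldman, Fu, Gravin and Lucier~\cite{FFGL13}.
It was adapted to divisible resources in~\cite{CST15}; see~\cite{MNP26} for
recent uses. The expected total bid serves as a price in the single-resource
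analysis of~\cite{CV16}, where the Bayesian case is handled by concavity.
Our final summation is the one in the usual proof of the first welfare
theorem.

Valuations whose non-zero values lie within a factor of $2$ are a standard
source of subadditive examples~\cite{DNS10,CST15}. Taking agents as the
vertices of a graph and goods as its edges is familiar from single-minded
auctions~\cite{LOS02}, and the inefficiency caused by finite action sets was
studied for single-item auctions by Blumrosen, Nisan and Segal~\cite{BNS07}.
Our scale-free instance borrows the jump in value at the full resource from
the example in~\cite[Section~6]{CST15}, which treats the proportional rule
only.

\section{Preliminaries}

We have $n$ agents and $m$ divisible resources, with one unit of each. A
\emph{bundle} is a vector in $[0,1]^m$, and an \emph{allocation}
$\xx=(x_1,\dots,x_n)$ is a list of bundles with $\sum_i x_{ij}\le1$ for all
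$j$. Vectors are compared componentwise. We write $zy$ for the componentwise
product and $z\cdot y$ for the inner product. Agent $i$ has a non-decreasing
valuation $v_i:[0,1]^m\to\mathbb R_{\ge0}$ with $v_i(0)=0$.

\begin{definition}
A valuation $v$ is \emph{subadditive} if $v(x+y)\le v(x)+v(y)$ whenever $x$,
$y$ and $x+y$ are bundles.
\end{definition}

\begin{remark}\label{rem:two}
If $c\le v(x)\le2c$ for all $x\ne0$, then $v$ is subadditive, because
$v(x+y)\le2c\le v(x)+v(y)$ for non-zero $x$ and $y$.
\end{remark}

A \emph{mechanism} specifies, for each $n$ and $m$, a set of actions (bids)
for each agent, and maps each action profile $\bb$ to an allocation
$\xx(\bb)$ and payments. An agent's utility is her value minus her payment.
In the proportional allocation mechanism, agent $i$ bids
$b_i\in\mathbb R_{\ge0}^m$, pays $\sum_j b_{ij}$ and receives
$x_{ij}(\bb)=b_{ij}/\sum_k b_{kj}$. A resource with no positive bid is
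divided by an arbitrary fixed rule.

\medskip
{\bf Nash Equilibrium.}
For fixed valuations, a distribution over action profiles is a \emph{coarse
correlated equilibrium} if no agent can raise her expected utility by
switching to a fixed action. It is a \emph{mixed Nash equilibrium} if it is
also a product distribution, and a \emph{pure} one if it is a single
profile. In an \emph{$\epsilon$-equilibrium}, switching may gain up to
$\epsilon$.

In the Bayesian setting, the valuations $\vv=(v_1,\dots,v_n)$ are
independent random variables, and each agent independently draws her action
from a distribution determined by her own valuation. These strategies form a
\emph{Bayesian Nash equilibrium} if no agent, whatever her valuation, can
raise her expected utility by switching to a fixed action. Mixed Nash
equilibria are special cases of both coarse correlated and Bayesian
equilibria.

\medskip
{\bf Price of Anarchy (PoA).}
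The \emph{social welfare} of an allocation is $\SW(\xx)=\sum_i v_i(x_i)$,
and $\OPT(\vv)$ is its supremum over all allocations. The PoA of a mechanism
for a class of equilibria is the supremum of
$\E[\OPT(\vv)]/\E[\SW(\xx(\bb))]$ over all instances, of any size, and all
their equilibria in that class. As usual, the functions under expectations
are assumed measurable, and $0<\E[\OPT(\vv)]<\infty$.

\section{Subadditive Valuations}

We prove the upper bound first and then the two lower bounds. The three
proofs are independent of each other.

\subsection{Upper bound}

Fix a coarse correlated or Bayesian equilibrium of the proportional
allocation mechanism. Let $\bb$ be the random bid profile, with the
randomness of the valuations included, and let $U_i(v_i)$ be the expected
equilibrium utility of agent $i$ when her valuation is $v_i$. In both
settings, conditioning on $v_i$ does not change the distribution of the
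other agents' bids $\bb_{-i}$. So for every fixed $v_i$ and every bid $a$,
\begin{equation}\label{eq:eq}
U_i(v_i)+\sum_j a_j\ \ge\ \E_{\bb}\bigl[v_i(x_i(a,\bb_{-i}))\bigr].
\end{equation}
Let $\pi=\E[\sum_k b_k]$ be the vector of expected prices. It is finite:
taking $a=0$ gives $U_i\ge0$, so the expected payments are at most the
expected welfare.

\begin{lemma}\label{lem:price}
If $v_i$ is subadditive, then $v_i(z)\le2\,(U_i(v_i)+z\cdot\pi)$ for every
bundle $z$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and put $p_j=\delta+\sum_k b_{kj}$. Let $p'$ have the same
distribution as $p$ and be independent of $\bb$, and put
$y_j=p'_j/(p_j+p'_j)$. The bid $a=zp'$ wins at least the bundle $zy$,
because for $z_j>0$
\[
\frac{z_jp'_j}{z_jp'_j+\sum_{k\ne i}b_{kj}}\ \ge\
\frac{z_jp'_j}{p'_j+p_j}=z_jy_j .
\]
Exchanging $p$ and $p'$ turns $zy$ into $z-zy$, so these two bundles have
the same distribution. Averaging~\eqref{eq:eq} over $p'$ therefore gives
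\[
U_i(v_i)+z\cdot\pi+m\delta\ \ge\ \E[v_i(zy)]
=\tfrac12\E\bigl[v_i(zy)+v_i(z-zy)\bigr]\ \ge\ \tfrac12v_i(z).
\]
Now let $\delta\to0$.
\end{proof}

\begin{theorem}\label{thm:upper}
For subadditive valuations, the proportional allocation mechanism has PoA at
most $2$ over coarse correlated equilibria and over Bayesian Nash
equilibria.
\end{theorem}

\begin{proof}
For any $\vv$, sum Lemma~\ref{lem:price} over the bundles of an arbitrary
allocation. These use each resource at most once, so
\[
\OPT(\vv)\ \le\ 2\Bigl(\sum_i U_i(v_i)+\sum_j\pi_j\Bigr).
\]
The expectation of the bracket is the expected total utility plus the
expected total payment, which is $\E[\SW(\xx(\bb))]$.
\end{proof}

\begin{remark}
Concavity cannot replace subadditivity, as the example
of~\cite[Section~3]{CST15} shows. We recall it in rescaled form. Let
$s=\sqrt m$, $v_1(x)=s(1+s)^2\min_jx_j$ and $v_2(x)=(1+s)^2x_J$, where $J$
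is a uniformly random resource known only to agent~2. Agent~1 bids $1$
everywhere, and agent~2 bids $s$ on $J$ only. A bid $a$ gives them expected
utility at most
\[
\sum_j\Bigl(\frac{(1+s)^2a_j}{s(a_j+s)}-a_j\Bigr)
\qquad\text{and}\qquad
\frac{(1+s)^2a_J}{a_J+1}-a_J,
\]
respectively. Both expressions are concave, and both are exact and
stationary at the stated bids. So this is a Bayesian equilibrium. Its
welfare is $2s(1+s)$, while $\OPT\ge s(1+s)^2$, a ratio of at least
$(1+\sqrt m)/2$.
\end{remark}

\subsection{Simple mechanisms lower bound}

A mechanism is \emph{simple}~\cite{Rou14,CST15} if the number of actions of
each agent is sub-doubly-exponential in $m$. We use only that this number is
finite.

\begin{theorem}\label{thm:simple}
For subadditive valuations, every mechanism with finite action sets has PoA
at least $2$ over mixed Nash equilibria, and hence over $\epsilon$-mixed
Nash equilibria for every $\epsilon\ge0$.
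\end{theorem}

\begin{proof}
Take $n\ge2$ agents and $m=\binom n2$ resources, one for each pair of
agents. There are finitely many action profiles, so some $\theta\in(0,1)$
differs from every share $x_{ij}(\bb)$ that the mechanism can output. Let
$\oo$ be the allocation that, for each pair $i<k$, gives $\theta$ of their
resource to $i$ and $1-\theta$ to $k$. Define
\[
v_i(x)=\begin{cases}
0&\text{if }x=0,\\
2&\text{if }x\ge o_i,\\
1&\text{otherwise.}
\end{cases}
\]
These valuations are subadditive by Remark~\ref{rem:two}, and $\SW(\oo)=2n$.

If two agents $i<k$ both have value $2$ in an allocation, then $i$ holds
exactly $\theta$ of their resource. The mechanism never outputs this share,
so each of its outcomes has welfare at most $n+1$. Every finite game has a
mixed Nash equilibrium~\cite{Nas51}. Hence the PoA is at least $2n/(n+1)$
for every $n$.
\end{proof}

\begin{remark}
The proof also covers randomized mechanisms: choose $\theta$ outside the
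countably many atoms of the random shares $x_{ij}(\bb)$. It relies on
divisibility, and does not replace the results of~\cite{Nis02,Rou14} for
indivisible goods.
\end{remark}

\subsection{Scale-free mechanisms lower bound}

A \emph{scale-free} mechanism~\cite{CST15} divides each resource according
to the bids on it, by a rule that is invariant under multiplying those bids
by a positive constant. An agent's share is non-decreasing in her bid, and
is positive if her bid is. She pays $\sum_jq_i(b_{ij})$, where $q_i$ is
continuous, non-decreasing and not identically zero, and $q_i(0)=0$.

The proof in~\cite[Section~4.3]{CST15} also uses that, of two agents, the
one who bids less gets less than her share at a tie. That is, for $t>0$,
\begin{equation}\label{eq:strict}
x_1(y,t)<x_1(t,t)\quad\text{and}\quad x_2(t,y)<x_2(t,t)
\qquad\text{whenever }0\le y<t.
\end{equation}
It enters there in computing the probability that an agent reaches her share
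at a tie.

\begin{theorem}\label{thm:scalefree}
For subadditive valuations, every scale-free mechanism
satisfying~\eqref{eq:strict} has pure, and hence mixed, PoA at least $2$,
even with two agents and one resource. Without~\eqref{eq:strict}, the same
holds for pure $\epsilon$-equilibria, for every $\epsilon>0$.
\end{theorem}

\begin{proof}
Fix $t>0$ and put $h_i=x_i(t,t)$ and $c=\max\{q_1(t),q_2(t)\}$. Both shares
are positive, so both lie in $(0,1)$. For $V>c$, let $v_1(0)=v_2(0)=0$ and
\[
v_1(x)=\begin{cases}
V&\text{if }0<x<h_1,\\
V+c&\text{if }h_1\le x<1,\\
2V&\text{if }x=1,
\end{cases}
\qquad
v_2(x)=\begin{cases}
c&\text{if }0<x<h_2,\\
2c&\text{if }h_2\le x\le1.
\end{cases}
\]
These valuations are subadditive by Remark~\ref{rem:two}.

Consider a deviation from the bids $(t,t)$. The other agent keeps a positive
share, so the deviator gets less than $1$ and her value does not increase. A
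higher bid saves her nothing. A lower bid saves at most $c$ and,
by~\eqref{eq:strict}, loses at least $c$ in value. So $(t,t)$ is a pure Nash
equilibrium. Its welfare is $V+3c$, while $\OPT\ge2V$. Now let $V\to\infty$.

Without~\eqref{eq:strict}, a deviation still gains at most $c$, and
$c\le\epsilon$ for small enough $t$.
\end{proof}

The proportional allocation mechanism is scale-free and
satisfies~\eqref{eq:strict}. By Theorems~\ref{thm:upper}
and~\ref{thm:scalefree}, its pure, mixed, coarse correlated and Bayesian PoA
for subadditive valuations are all exactly $2$.

\begin{remark}\label{rem:strict}
For exact equilibria, condition~\eqref{eq:strict} cannot be dropped. Let
agents pay their bids, and split each resource equally among those who bid a
positive amount on it, or among all agents if nobody does. This mechanism is
scale-free. Halving one's bids does not change the allocation, so in a mixed
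Nash equilibrium all bids are zero almost surely. Any agent could then win
all the resources at an arbitrarily small cost, so her equilibrium bundle
must already be worth $v_i(1,\dots,1)$. Thus every mixed Nash equilibrium of
this mechanism is optimal.
\end{remark}

\end{document}
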